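\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\Sh}{\hat{\mathfrak{S}}}
\newcommand{\Fh}{\hat F}
\newcommand{\lh}{\hat\ell}
\newcommand{\F}{\mathsf{FPF}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Dominant fixed-point-free involutions and a short proof of Schur $P$-positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamaker, Marberg, and Pawlowski proved that the Stanley symmetric functions of fixed-point-free involutions are Schur $P$-positive. We give a short proof that uses only classical facts about Schubert polynomials and symmetric functions. One application of the Leibniz rule yields the transition formula. We apply this formula at a corner of the diagram of an involution and get a positive recurrence that stays in one finite symmetric group and moves upward in lexicographic order. The recurrence stops at the dominant involutions, each of which contributes a single Schur $P$-function.
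\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $n$ be a positive integer and consider the variety of complete flags in $\CC^n$. Its Schubert varieties are indexed by permutations $w\in S_n$, and their cohomology classes are represented by the \emph{Schubert polynomials} $\fkS_w$. Shifting $w$ to the right and passing to a limit turns $\fkS_w$ into the \emph{Stanley symmetric function} $F_w$ \cite{Stan}, which is Schur positive \cite{EG,LS}.

When $n$ is even, the orbits of $\mathrm{Sp}_n(\CC)$ on the same variety are indexed by the set $\F_n$ of fixed-point-free involutions in $S_n$. Wyser and Yong \cite{WY} found polynomials $\Sh_z$ that represent the classes of the orbit closures. For even $M$, let $z\gg M$ be the involution with cycles $(1,2),(3,4),\dots,(M-1,M)$ and $(i+M,z(i)+M)$. The \emph{FPF-involution Stanley symmetric function} of $z$, introduced in \cite{HMP1}, is
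\begin{equation}\label{F-eq}
\Fh_z=\lim_{M\to\infty}\Sh_{z\gg M}\qquad\text{($M$ even)}.
\end{equation}
The purpose of this note is to reprove the main theorem of \cite{HMP}, where these objects are written $\Sh^{\tt FPF}_z$ and $\Fh^{\tt FPF}_z$.

\begin{theorem}[{\cite[Theorem 1.1]{HMP}}]\label{main-thm}
For every $z\in\F_n$, the symmetric function $\Fh_z$ is a linear combination of Schur $P$-functions with nonnegative integer coefficients.
\end{theorem}

Call $z$ \emph{FPF-dominant} if its diagram is the shifted shape of a strict partition $\lambda$ (Definition~\ref{dom-def}). Our proof has two steps.
\begin{enumerate}
\item If $z$ is FPF-dominant, then $\Fh_z=P_\lambda$ (Theorem~\ref{dom-thm}).
\item Otherwise $\Fh_z$ is a sum of functions $\Fh_v$ with $v\in\F_n$ lexicographically greater than $z$ (Theorem~\ref{rec-thm}).
\end{enumerate}
Since $\F_n$ is finite, Theorem~\ref{main-thm} follows. Both steps come from one identity, Proposition~\ref{corner-prop}.

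The original proof also uses a recurrence. It quotes the transition formula from \cite{HMP3} and a product formula from \cite{HMP1}, and it stops at the \emph{FPF-Grassmannian} involutions. That recurrence can leave $\F_n$. Proving that it terminates occupies most of \cite[\S5]{HMP} and involves two kinds of descents and an auxiliary map to involutions with fixed points. Later proofs use a symplectic insertion algorithm \cite{Mar}, queer crystals \cite{Hir,Mar2}, or degeneracy loci in the orthogonal Grassmannian \cite{Paw}. We need none of this, and we prove every statement about involutions that we use. The outside inputs are the divided difference recurrence for $\fkS_w$, Macdonald's formula for $F_w$, and textbook properties of Schur functions and Schur $P$-functions.

Several ideas and intermediate statements come from earlier work. Proving positivity by transitions is the method of Lascoux and Sch\"utzenberger \cite{LS}. For ordinary permutations, the variant that stays in $S_n$ and stops at dominant elements is due to Fan, Guo, and Sun \cite{FGS}, who built on work of Lam, Lee, and Shimozono \cite{LLS}. It is the model for our second step. Theorem~\ref{monk-thm} is a form of \cite[Theorem 4.17]{HMP3}. Marberg and Pawlowski \cite{MP} proved a $K$-theoretic extension of it by divided differences, in an induction with seven cases. Recurrences like Proposition~\ref{corner-prop} appear in \cite[\S5]{HMP} and underlie the symplectic bumpless pipe dreams of Hamaker and Weigandt \cite{HW}. The product formula in Theorem~\ref{dom-thm} is from \cite[\S4]{HMP}, and Marberg and Scrimshaw \cite{MS} showed that this product symmetrizes to $P_\lambda$. Our contribution is a set of short direct proofs, in particular a case-free proof of the transition formula, and their assembly into a proof of Theorem~\ref{main-thm} in which termination is immediate.

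\section{Preliminaries}

Write $\PP=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Let $S_\infty$ be the group of finitely supported permutations of $\PP$, with simple transpositions $s_i=(i,i+1)$ and length function $\ell$. Limits of power series are taken coefficientwise.

\subsection{Divided difference operators}

The operator $\partial_if=(f-s_if)/(x_i-x_{i+1})$ on $\ZZ[x_1,x_2,\dots]$ obeys the Leibniz rule
\[\partial_i(fg)=(\partial_if)g+(s_if)\partial_ig.\]
A polynomial killed by every $\partial_i$ is constant, since it is symmetric in infinitely many variables and involves only finitely many. We also use the symmetrizer
\[
\Pi_Nf=\sum_{\sigma\in S_N}\sigma\Bigl(f\prod_{1\le i<j\le N}\frac{x_i}{x_i-x_j}\Bigr),
\]
which is the isobaric divided difference operator of the longest element of $S_N$.

\subsection{Schubert polynomials and Stanley symmetric functions}

For $w\in S_\infty$, the Schubert polynomial $\fkS_w$ is homogeneous of degree $\ell(w)$, and $\fkS_1=1$. One has $\partial_i\fkS_w=\fkS_{ws_i}$ if $\ell(ws_i)<\ell(w)$, and $\partial_i\fkS_w=0$ otherwise. Let $1_M\times w$ fix $[M]$ pointwise and send $i+M\mapsto w(i)+M$. The Stanley symmetric function of $w$ is
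\begin{equation}\label{mac-eq}
F_w=\lim_{M\to\infty}\fkS_{1_M\times w}=\lim_{N\to\infty}\Pi_N\fkS_w.
\end{equation}
The first equality is the definition and the second is Macdonald's formula. See \cite{Mac1} for all of these facts.

\subsection{FPF-involution Schubert polynomials}

Let $\Theta=(1,2)(3,4)(5,6)\cdots$. We extend each $z\in\F_n$ to an involution of $\PP$ that agrees with $\Theta$ outside $[n]$, and write $\F_\infty$ for the union of the sets $\F_n$ over even $n$. (Involutions of $\ZZ$ are also allowed in \cite{HMP}. This is no more general, as an even translation moves any of them into $\F_\infty$ without changing $\Fh_z$.)

Let $\cA(z)$ be the set of shortest $w\in S_\infty$ with $w^{-1}\Theta w=z$. The \emph{FPF-involution Schubert polynomial}, the \emph{diagram}, and the \emph{length} of $z\in\F_\infty$ are
\[
\Sh_z=\sum_{w\in\cA(z)}\fkS_w,\qquad
D(z)=\{(i,j): i<j,\ j<z(i),\ i<z(j)\},\qquad \lh(z)=|D(z)|.
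\]
For $z\in\F_n$, the Rothe diagram $\{(i,j)\in[n]^2:j<z(i),\ i<z(j)\}$ is symmetric, has $n/2$ diagonal cells, and has $D(z)$ as its part above the diagonal. So $z$ has $2\lh(z)+n/2$ inversions as an element of $S_n$. Note also that $D(z\gg M)=D(z)+(M,M)$.

\begin{lemma}\label{len-lem}
Let $y\in\F_\infty$ and $t=(i,j)$, where $i<j$ and $y(i)<y(j)$. Then
\[
\lh(tyt)=\lh(y)+1+c(y)+c(ty),\qquad\text{where } c(u)=|\{e: i<e<j,\ y(i)<u(e)<y(j)\}|.
\]
\end{lemma}

\begin{proof}
Work in $S_n$ for a large even $n$. The hypotheses force $y(i),y(j)\notin\{i,j\}$. So both $u=y$ and $u=ty$ have the values $y(i)<y(j)$ in positions $i<j$, and swapping these values gives $\ell(ut)=\ell(u)+1+2c(u)$. Since $ty=(yt)^{-1}$, we get $\ell(tyt)=\ell(y)+2+2c(y)+2c(ty)$.
\end{proof}

In particular, conjugation by $s_i$ raises $\lh(y)$ by one if $y(i)<y(i+1)$, fixes $y$ if $y(i)=i+1$, and lowers $\lh(y)$ by one otherwise. The next lemma is known \cite{HMP1,WY}.

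\begin{lemma}\label{dd-lem}
Let $z\in\F_\infty$ and $s=s_i$. Then $\Sh_z$ is homogeneous of degree $\lh(z)$, and it equals $1$ if $\lh(z)=0$. Moreover
\[
\partial_i\Sh_z=\begin{cases}\Sh_{szs}&\text{if }\lh(szs)<\lh(z)\\ 0&\text{otherwise}\end{cases}
\qquad\text{and}\qquad
\Fh_z=\lim_{N\to\infty}\Pi_N\Sh_z.
\]
\end{lemma}

\begin{proof}
If $z\ne\Theta$ and $j$ is minimal with $z(j)<j-1$, then $z(j-1)>z(j)$, so conjugation by $s_{j-1}$ lowers $\lh(z)$. Hence only $\Theta$ has length $0$, and the elements of $\cA(z)$ have length $\lh(z)$. It follows that $\{ws: w\in\cA(z),\ \ell(ws)<\ell(w)\}$ equals $\cA(szs)$ if $\lh(szs)<\lh(z)$, and is empty otherwise. This gives the formula for $\partial_i\Sh_z$.

Conjugation by $s_k$ with $k\le M$ never lowers the length of an involution of the form $y\gg M$. Therefore $\cA(z\gg M)=\{1_M\times w:w\in\cA(z)\}$, and the last claim follows from \eqref{F-eq} and \eqref{mac-eq}.
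\end{proof}

\subsection{Schur $P$-functions}

Let $\lambda$ be a strict partition with $r$ parts. The \emph{Schur $P$-function} $P_\lambda$ is the symmetric function such that, for all $N\ge r$,
\begin{equation}\label{P-eq}
P_\lambda(x_1,\dots,x_N)=\Pi_N\,g_{\lambda,N},\qquad\text{where } g_{\lambda,N}=\prod_{i=1}^r x_i^{\lambda_i}\prod_{j=i+1}^N\Bigl(1+\frac{x_j}{x_i}\Bigr).
\end{equation}
The Schur expansion of $P_\lambda$ involves only functions $s_\nu$ with $\nu_1\le\lambda_1$, and it is unchanged when every $\nu$ is transposed; see \cite[\S III.8, (8.17) and Examples 1 and 3(a)]{Mac2}. Consequently
\begin{equation}\label{rows-eq}
P_\lambda\text{ is a linear combination of functions $s_\nu$ in which $\nu$ has at most $\lambda_1$ parts.}
\end{equation}

\section{Transition formulas}

Given $y\in\F_\infty$ and $p\in\PP$, let $q=y(p)$. For each $k\ne p$ define
\[
y^k=(p,k)\,y\,(p,k)=(q,y(k))\,y\,(q,y(k))
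\qquad\text{and}\qquad
\epsilon_k=\frac{\sgn(k-p)+\sgn(y(k)-q)}{2}.
\]
Thus $\epsilon_k=1$ if $k>p$ and $y(k)>q$, while $\epsilon_k=-1$ if $k<p$ and $y(k)<q$. In all other cases $\epsilon_k=0$. Lemma~\ref{len-lem} shows that $\lh(y^k)>\lh(y)$ whenever $\epsilon_k\neq0$, and that $\lh(y^k)\to\infty$ as $k\to\infty$. The sums below are therefore finite.

\begin{theorem}\label{monk-thm}
It holds that $(x_p+x_q)\Sh_y=\sum_k\epsilon_k\Sh_{y^k}$, summed over all $k\neq p$ with $\lh(y^k)=\lh(y)+1$.
\end{theorem}

\begin{proof}
Put $[u]_d=\Sh_u$ if $\lh(u)=d$, and $[u]_d=0$ otherwise. By Lemma~\ref{dd-lem}, we have $\partial_i[u]_d=[s_ius_i]_{d-1}$ whenever $\lh(u)\ge d$. We show by induction on $d$ that
\begin{equation}\label{monk-eq}
(x_p+x_q)[y]_d=\sum_{k\ne p}\epsilon_k[y^k]_{d+1}\qquad\text{for all $y$ and $p$ with }\lh(y)\ge d.
\end{equation}
Both sides vanish when $d=-1$. When $d\ge0$ they are homogeneous of positive degree, so it suffices to compare their images under each $\partial_i$.

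Let $s=s_i$. The right side of \eqref{monk-eq} is sent to $\sum_k\epsilon_k[sy^ks]_d$. By the Leibniz rule and the inductive hypothesis for $sys$ and $s(p)$, the left side is sent to
\[
(\partial_ix_p+\partial_ix_q)[y]_d+(x_{s(p)}+x_{s(q)})[sys]_{d-1}
=(\partial_ix_p+\partial_ix_q)[y]_d+\sum_{k\ne p}\epsilon'_k[sy^ks]_d,
\]
where $\epsilon'_k=\frac12\sgn(s(k)-s(p))+\frac12\sgn(s(y(k))-s(q))$. The only pair of integers whose order is reversed by $s$ is $\{i,i+1\}$. Writing $\chi(\cdot)$ for the indicator of a condition, we thus have
\[
\epsilon_k-\epsilon'_k=\chi\bigl(s=(p,k)\bigr)\,\partial_ix_p+\chi\bigl(s=(q,y(k))\bigr)\,\partial_ix_q.
\]
Each of these two conditions implies $sy^ks=y$. The first holds for exactly one $k$ if $\partial_ix_p\ne0$, and the second holds for exactly one $k$ if $\partial_ix_q\neq0$. Hence $\sum_k(\epsilon_k-\epsilon'_k)[sy^ks]_d=(\partial_ix_p+\partial_ix_q)[y]_d$, so the two images agree.
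\end{proof}

Order pairs of integers componentwise, and call a maximal element of $D(z)$ a \emph{corner} of $z$. Given a corner $(p,q)$, set $a=z(q)>p$ and $b=z(p)>q$. Form $y$ from $z$ by replacing the cycles $(p,b)(q,a)$ with $(p,q)(a,b)$. Define $y^k=(p,k)y(p,k)$ as above, and let
\[
K=\{k<p: y(k)<q,\ \lh(y^k)=\lh(z)\}.
\]
Note that $y$ and $z$ agree on $[p-1]$.

\begin{proposition}\label{corner-prop}
In this notation, $D(y)=D(z)\setminus\{(p,q)\}$ and
\begin{equation}\label{corner-eq}
\Sh_z=(x_p+x_q)\Sh_y+\sum_{k\in K}\Sh_{y^k}.
\end{equation}
\end{proposition}

\begin{proof}
Since $p<q$, the maximality of $(p,q)$ implies the following:
\begin{equation}\label{max-eq}
\text{if }u\ne v,\quad p\le u<z(v),\quad\text{and}\quad q\le v<z(u),\quad\text{then }(u,v)=(p,q).
\end{equation}
The coordinates of a cell of $D(z)\setminus D(y)$ can be named $u$ and $v$, in some order, so that $y(u)\le v<z(u)$. The inequality $y(u)<z(u)$ holds only for $u\in\{p,q\}$, so this cell is $(p,q)$ by \eqref{max-eq}. On the other hand $z=y^a$ and $\epsilon_a=1$, so $|D(y)|<|D(z)|$. Hence $D(y)=D(z)\setminus\{(p,q)\}$ and $\lh(z)=\lh(y)+1$.

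By Theorem~\ref{monk-thm}, it remains to show that $\lh(y^k)>\lh(y)+1$ for every $k\neq a$ with $k>p$ and $y(k)>q$. We apply Lemma~\ref{len-lem} with $t=(p,k)$.
\begin{itemize}
\item If $k\ne b$, then $z(k)=y(k)$. Applying \eqref{max-eq} to $(k,q)$ and to $(p,z(k))$ gives $k>a$ and $y(k)>b=y(a)$. So $e=a$ contributes to $c(y)$.
\item If $k=b$, then $a=y(b)>q$. Applying \eqref{max-eq} to $(p,a)$ gives $b<a$. As $ty(q)=b$, the index $e=q$ contributes to $c(ty)$.\qedhere
\end{itemize}
\end{proof}

\section{FPF-dominant involutions}

The finite lower ideals of the poset $\{(i,j)\in\PP\times\PP:i<j\}$ are the shifted shapes
\[D_\lambda=\{(i,j):i<j\le i+\lambda_i\}\]
of the strict partitions $\lambda$. Let $f_\lambda=\prod_{(i,j)\in D_\lambda}(x_i+x_j)$.

\begin{definition}\label{dom-def}
An involution $z\in\F_\infty$ is \emph{FPF-dominant} of \emph{shape} $\lambda$ if $D(z)=D_\lambda$.
\end{definition}

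\begin{lemma}\label{sym-lem}
If $\lambda$ is a strict partition and $N>\lambda_1$, then $\Pi_Nf_\lambda=P_\lambda(x_1,\dots,x_N)$.
\end{lemma}

\begin{proof}
We induct on the number of parts of $\lambda$. The empty case is $\Pi_N1=1$. Otherwise put $m=\lambda_1+1$ and $\mu=(\lambda_2,\lambda_3,\dots)$, and first take $N=m$. With $h=\prod_{j=2}^m(x_1+x_j)$, we have
\[
f_\lambda=h\cdot f_\mu(x_2,\dots,x_m)\qquad\text{and}\qquad g_{\lambda,m}=h\cdot g_{\mu,m-1}(x_2,\dots,x_m).
\]
Let $\Pi'$ be the symmetrizer in the variables $x_2,\dots,x_m$. It commutes with multiplication by $h$. Since $m-1>\mu_1$, induction and \eqref{P-eq} show that $\Pi'$ sends both products to $h\cdot P_\mu(x_2,\dots,x_m)$. Splitting the sum over $S_m$ into cosets of the stabilizer of $1$ shows that $\Pi_mf$ is determined by $\Pi'f$. Hence $\Pi_mf_\lambda=\Pi_mg_{\lambda,m}=P_\lambda(x_1,\dots,x_m)$.

Now let $N\ge m$, and let $V$ be the span of the functions $s_\nu$ in which $\nu$ has at most $m$ parts. Each monomial $x^\alpha$ in $f_\lambda$ involves only $x_1,\dots,x_m$. For such a monomial,
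\[\Pi_Nx^\alpha=\det\bigl(x_i^{\alpha_j+N-j}\bigr)\big/\det\bigl(x_i^{N-j}\bigr),\]
and sorting the exponents in the numerator moves only the first $m$ columns. So $\Pi_Nx^\alpha$ is zero or $\pm s_\nu(x_1,\dots,x_N)$ with $s_\nu\in V$, and the outcome does not depend on $N$. Thus a single $G\in V$ satisfies $\Pi_Nf_\lambda=G(x_1,\dots,x_N)$ for all $N\ge m$. By \eqref{rows-eq} we also have $P_\lambda\in V$. Restriction to $m$ variables is injective on $V$, so $G=P_\lambda$.
\end{proof}

\begin{theorem}\label{dom-thm}
If $z$ is FPF-dominant of shape $\lambda$, then $\Sh_z=f_\lambda$ and $\Fh_z=P_\lambda$.
\end{theorem}

\begin{proof}
If $D(z)$ is empty, then $\Sh_z=1$. Otherwise apply Proposition~\ref{corner-prop} at any corner $(p,q)$. For $k<p$ we have $(k,q)\in D(z)$, so $y(k)=z(k)>q$. Thus $K$ is empty and $\Sh_z=(x_p+x_q)\Sh_y$. Since $D(y)=D(z)\setminus\{(p,q)\}$ is again a lower ideal, induction gives $\Sh_z=f_\lambda$. Lemmas~\ref{dd-lem} and \ref{sym-lem} then give $\Fh_z=P_\lambda$.
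\end{proof}

\section{Schur $P$-positivity}

Call a corner $(p,q)$ of $z$ \emph{active} if $z(e)<q$ for some $e<p$.

\begin{lemma}\label{active-lem}
If $z\in\F_\infty$ has no active corner, then $z$ is FPF-dominant.
\end{lemma}

\begin{proof}
Let $(p,q)$ be a corner. It is not active, and $z(p)>q$ and $z(q)>p$, so $z(i)>q$ for all $i\le p$. Since $z$ is an involution, also $z(j)>p$ for all $j\le q$. Hence $D(z)$ contains every pair $(i,j)\le(p,q)$ with $i<j$. So $D(z)$ is the lower ideal generated by its corners.
\end{proof}

Order $\F_n$ lexicographically by the words $z(1)z(2)\cdots z(n)$.

\begin{theorem}\label{rec-thm}
Let $(p,q)$ be an active corner of $z\in\F_n$, and define $y$ and $K$ as in Proposition~\ref{corner-prop}. Then
\[\Fh_z=\sum_{k\in K}\Fh_{y^k},\]
and each $y^k$ in this sum belongs to $\F_n$ and is lexicographically greater than $z$.
\end{theorem}

\begin{proof}
Choose $e<p$ with $y(e)=z(e)<q$, and let $M$ be even. Apply Proposition~\ref{corner-prop} to the corner $(p+M,q+M)$ of $z\gg M$, so that $y$ is replaced by $y\gg M$. No index $k\le M$ occurs in the resulting sum, because for $t=(k,p+M)$ the index $e+M$ contributes to $c(y\gg M)$ in Lemma~\ref{len-lem}. Shifting preserves $\lh$, so the indices that do occur are those in $K+M$. Thus
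\[
\Sh_{z\gg M}=(x_{p+M}+x_{q+M})\Sh_{y\gg M}+\sum_{k\in K}\Sh_{y^k\gg M}.
\]
Every monomial in the first term on the right involves a variable with index greater than $M$. Letting $M\to\infty$ proves the identity.

For $k\in K$, the involutions $y^k$ and $z$ agree outside the set $\{k,z(k),p,q,a,b\}$. This set lies in $[n]$ since $D(z)\subset[n]^2$, so $y^k\in\F_n$. Its least element is $k$ or $z(k)$, and $y^k$ exceeds $z$ at both positions:
\[y^k(k)=q>z(k)\qquad\text{and}\qquad y^k(z(k))=p>k=z(z(k)).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Use downward induction on the lexicographic order of the finite set $\F_n$. If $z$ is FPF-dominant, then $\Fh_z$ is a Schur $P$-function by Theorem~\ref{dom-thm}. If not, then $z$ has an active corner by Lemma~\ref{active-lem}. Theorem~\ref{rec-thm} then writes $\Fh_z$ as a sum of functions that are Schur $P$-positive by induction.
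\end{proof}

The proof also computes the coefficients. Grow a tree from the root $z$ by choosing an active corner at each vertex that is not FPF-dominant, and taking the involutions $y^k$ for $k\in K$ as the children of that vertex.

\begin{corollary}
For any choice of corners this tree is finite, and the coefficient of $P_\lambda$ in $\Fh_z$ is the number of FPF-dominant vertices of shape $\lambda$.
\end{corollary}

\begin{example}
Let $z=(1,5)(2,4)(3,8)(6,9)(7,10)$. One tree for $z$ is recorded below, with the cycle $(9,10)$ omitted from all vertices after the root.
\[
\begin{array}{l|c|l}
\text{vertex}&\text{corner}&\text{children}\\ \hline
z&(6,7)&(1,5)(2,6)(3,8)(4,7),\quad (1,6)(2,4)(3,8)(5,7)\\
(1,5)(2,6)(3,8)(4,7)&(3,7)&(1,5)(2,7)(3,6)(4,8)\\
(1,5)(2,7)(3,6)(4,8)&(2,6)&(1,6)(2,5)(3,7)(4,8)^*\\
(1,6)(2,4)(3,8)(5,7)&(3,7)&(1,6)(2,7)(3,4)(5,8)^*,\quad (1,7)(2,4)(3,6)(5,8)\\
(1,7)(2,4)(3,6)(5,8)&(3,5)&(1,7)(2,5)(3,4)(6,8)^*
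\end{array}
\]
The starred vertices are FPF-dominant of shapes $(4,2,1)$, $(4,3)$, and $(5,2)$. Therefore $\Fh_z=P_{(4,2,1)}+P_{(4,3)}+P_{(5,2)}$, which agrees with the expansion found for $z\gg2$ in \cite[Figure 1]{HMP}.
\end{example}

\end{document}
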